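\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dint}{\mathscr D}
\newcommand{\sq}{\mathbb S}
\newcommand{\bmo}{\mathrm{BMO}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Factorization via Walsh functions]
{Factorization in mixed norm Hardy and BMO spaces via Walsh functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $1\leq p,q<\infty$ and $1\leq r\leq\infty$. Lechner proved that the identity on
  $\big(\sum_n H^p_n(H^q_n)\big)_r$, and on $\big(\sum_n H^p_n(H^q_n)^*\big)_r$, factors with
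  constant $2+\eta$ through $T$ or $\Id-T$ for every operator $T$, and that these spaces are
  primary. We give a short, self-contained proof. The finite dimensional problem is solved by one
  colouring of the Walsh system. The reduction to that problem is a compactness argument which
  does not use the geometry of the summands.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
For $i\geq 0$, write $\dint_i$ for the set of dyadic subintervals of $[0,1)$ of length $2^{-i}$.
The Haar function $h_I$ takes the values $1$ and $-1$ on the left and right halves of $I$, and
vanishes off $I$. For a finite sum $f=\sum a_{I,J}\,h_I\otimes h_J$, put
\begin{equation*}
  \Delta_{ij}f=\sum_{I\in\dint_i,\,J\in\dint_j}a_{I,J}\,h_I\otimes h_J
  \qquad\text{and}\qquad
  \sq f=\Big(\sum_{i,j}|\Delta_{ij}f|^2\Big)^{1/2}.
\end{equation*}
The terms of $\Delta_{ij}f$ have disjoint supports, so $\sq f$ is the usual bi-parameter square
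function. Fix $1\leq p,q<\infty$. The \emph{mixed norm Hardy space} $W_n=H^p_n(H^q_n)$ is the span
of the functions $h_I\otimes h_J$ with $|I|,|J|\geq 2^{-n}$, under the norm
\begin{equation*}
  \|f\|=\|\sq f\|_{L^p(L^q)}
  =\bigg(\int_0^1\Big(\int_0^1 \sq f(x,y)^q\,dy\Big)^{p/q}dx\bigg)^{1/p}.
\end{equation*}
Its dual $W_n^*$ carries the dual norm. With $\tau=\max\{p,q,2\}$, H\"older's inequality and
orthogonality give
\begin{equation}\label{eq:holder}
  \|\sq f\|_{L^1}\leq\|f\|\leq\|\sq f\|_{L^\tau}
  \qquad\text{and}\qquad
  \|\sq f\|_{L^2}=\|f\|_{L^2}.
\end{equation}
Scalars may be real or complex, $\langle f,g\rangle=\int fg$, and operators are bounded and linear.

A \emph{retraction} of a Banach space $F$ onto a Banach space $E$ is a pair $(A,B)$ of operators
$A:F\to E$ and $B:E\to F$ with
\begin{equation*}
  AB=\Id_E,\qquad \|A\|\leq 1,\qquad \|B\|\leq 1.
\end{equation*}
If $T$ acts on $F$, we call $ATB$ a \emph{compression} of $T$ to $E$. We use three simple facts.
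\begin{enumerate}[(R1)]
\item Retractions can be composed, so a compression of a compression is a compression. The map
  $T\mapsto ATB$ is linear and contractive, and sends $\Id_F$ to $\Id_E$.
\item If $(A,B)$ is a retraction of $F$ onto $E$, then $(B^*,A^*)$ is a retraction of $F^*$ onto
  $E^*$.
\item For $k\geq n$ there are retractions of $W_k$ onto $W_n$ and of $W_k^*$ onto $W_n^*$. For the
  first, let $B$ be the inclusion and let $A$ delete the other Haar terms, which decreases $\sq f$
  pointwise. The second follows by (R2).
\end{enumerate}

Throughout, $(X_n)_{n\in\mathbb N}$ is one of the sequences $(W_n)$ and $(W_n^*)$. For
$1\leq r\leq\infty$ we study the space
\begin{equation*}
  X=\Big(\sum_{n\in\mathbb N}X_n\Big)_r
\end{equation*}
of all $x=(x_n)$ such that $x_n\in X_n$ and $(\|x_n\|)\in\ell^r$, with the natural norm. An
operator on $X$ is \emph{diagonal} if it has the form $\diag(D_n):x\mapsto(D_nx_n)$. Its norm is
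then $\sup_n\|D_n\|$.

The only external result needed is Pe{\l}czy\'nski's decomposition
method~\cite{pelczynski}, and it enters only in Section~\ref{subsec:primary}. It states that if
$Y\simeq(\sum Y)_r$ for some $1\leq r\leq\infty$, and each of the Banach spaces $Y$ and $Z$ is
isomorphic to a complemented subspace of the other, then $Z\simeq Y$.

\section{Main results}\label{sec:results}

\noindent
The next two theorems are due to Lechner~\cite[Theorems~2.1 and~2.2]{lechner:mixed}. Our aim is a
simpler proof of them.

\begin{thm}\label{thm:factorization}
  Let $1\leq p,q<\infty$, $1\leq r\leq\infty$, and let $X$ be
  $\big(\sum_n H^p_n(H^q_n)\big)_r$ or $\big(\sum_n H^p_n(H^q_n)^*\big)_r$. Given an operator $T$
  on $X$ and $\eta>0$, one can choose $H\in\{T,\Id-T\}$ and operators $R,S$ on $X$ so that the
  following diagram commutes:
  \begin{equation*}
    \vcenter{\xymatrix{X\ar[r]^{\Id}\ar[d]_S & X\\ X\ar[r]_H & X\ar[u]_R}}
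    \qquad\qquad \|R\|\|S\|\leq 2+\eta.
  \end{equation*}
\end{thm}

A Banach space is \emph{primary} if, whenever it is the direct sum of two closed subspaces, one of
them is isomorphic to the whole space.

\begin{thm}\label{thm:primary}
  All the spaces $X$ in Theorem~\ref{thm:factorization} are primary.
\end{thm}

For $1<s<\infty$ this covers the $\ell^r$-sums of $H^1_n(H^s_n)$ and $H^s_n(H^1_n)$. It also covers
those of $\bmo_n(H^s_n)$ and $H^s_n(\bmo_n)$ which, as in~\cite{lechner:mixed}, are identified with
the duals of $H^1_n(H^{s'}_n)$ and $H^{s'}_n(H^1_n)$, where $1/s+1/s'=1$.

We deduce both theorems from the following stronger statement. Reductions to a scalar of this
kind are familiar in one parameter, see~\cite{lechner-speckhofer,speckhofer}.

\begin{thm}\label{thm:scalar}
  For every operator $T$ on $X$ and every $\eps>0$ there are a retraction $(A,B)$ of $X$ onto $X$
  and a scalar $\lambda$ such that $\|ATB-\lambda\Id\|\leq\eps$.
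\end{thm}

The closest earlier work is the following.
\begin{itemize}
\item The proof in~\cite{lechner:mixed} builds on~\cite{capon,mueller:1994,lechner-mueller}. It
  uses the projection theorem of~\cite{llm} for block bases with local product structure, a
  reiteration lemma, an inductive almost-diagonalization, and a Ramsey theorem for dyadic
  rectangles. For $r=\infty$ it also needs projections that almost annihilate a given subspace.
\item In~\cite{lechner:dimension}, Lechner replaced the induction by random signs and variance
  estimates for four types of matrix entries, again using~\cite{llm}. That paper treats the finite
  dimensional problem for operators with large diagonal. Speckhofer~\cite{speckhofer} combined
  randomization with a stabilization of the diagonal in one-parameter spaces.
\item Bourgain~\cite{bourgain} and Wark~\cite{wark} made an operator on trigonometric polynomials
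  almost scalar by restricting it to an arithmetic progression of frequencies; see the account
  in~\cite{mueller:2012}. Our local argument is a dyadic version of their idea, with subspaces of
  $\mathbb F_2^{N+1}$ in place of progressions.
\item Acuaviva~\cite{acuaviva} recently gave elementary diagonalization arguments for $\ell^1$-,
  $c_0$- and $\ell^\infty$-sums of one fixed space, under cotype or self-similarity hypotheses.
\end{itemize}

We keep Bourgain's division~\cite{bourgain} into a local and a global problem. The proof has three
steps.
\begin{itemize}
\item Every pair of $(n+1)$-dimensional subspaces of $\mathbb F_2^{N+1}$ indexes a set of Walsh
  functions that spans a $1$-complemented isometric copy of $W_n$ in $W_N$
  (Section~\ref{sec:walsh}).
\item The Walsh matrix of an operator has boundedly many large entries in each row. So one
  colouring, with boundedly many colours, controls all its entries. A monochromatic pair of
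  subspaces makes the operator almost scalar (Section~\ref{sec:local}).
\item Differences of two coordinates diagonalize every operator on $X$ (Section~\ref{sec:sums}).
\end{itemize}
None of the tools listed above from~\cite{lechner:mixed,lechner:dimension} is used. The classical
combinatorial facts that we need have short proofs, and these are included.

\section{Walsh subsystems}\label{sec:walsh}

\subsection{The Walsh basis}

Let $\rho_i=\sum_{I\in\dint_i}h_I$ be the Rademacher functions, and let
$G_n=\mathbb F_2^{\{0,\dots,n\}}$. For a vector space $U$ write $U^\times=U\setminus\{0\}$. The
Walsh functions
\begin{equation*}
  w_\alpha=\rho_0^{\alpha_0}\cdots\rho_n^{\alpha_n},\qquad\alpha\in G_n,
\end{equation*}
are orthonormal and satisfy $w_\alpha w_\beta=w_{\alpha+\beta}$. The \emph{level} of
$\alpha\neq0$ is $\ell(\alpha)=\max\{i:\alpha_i=1\}$. Each of the $2^i$ Walsh functions of level
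$i$ is the product of $\rho_i$ and a function that is constant on the intervals of $\dint_i$. Hence
they form a basis of $\spn\{h_I:I\in\dint_i\}$.

It follows that the functions
\begin{equation*}
  w_\omega=w_\alpha\otimes w_\beta,\qquad
  \omega=(\alpha,\beta)\in\Omega_n:=G_n^\times\times G_n^\times,
\end{equation*}
form an $L^2$-orthonormal basis of $W_n$. The operator $\Delta_{ij}$ fixes $w_\omega$ if
$(i,j)=(\ell(\alpha),\ell(\beta))$, and annihilates it otherwise. Therefore $\sq w_\omega=1$, and
for this pair $(i,j)$ we have
$|\langle w_\omega,f\rangle|\leq\|\Delta_{ij}f\|_{L^1}\leq\|\sq f\|_{L^1}$.
By~\eqref{eq:holder},
\begin{equation}\label{eq:normalized}
  \|w_\omega\|=1\qquad\text{and}\qquad|\langle w_\omega,f\rangle|\leq\|f\|,
  \qquad \omega\in\Omega_n,\ f\in W_n.
\end{equation}

\subsection{Complemented copies and large coefficients}

The first lemma is a special case of known results on Haar block bases, compare
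\cite{lechner:dimension,speckhofer}. In the Walsh basis it can be checked directly.

\begin{lem}\label{lem:copy}
  Let $U,V\subset G_N$ be subspaces of dimension $n+1$. There is a bijection
  $\sigma:\Omega_n\to U^\times\times V^\times$ such that
  \begin{equation*}
    Af=\sum_{\omega\in\Omega_n}\langle w_{\sigma(\omega)},f\rangle w_\omega,
    \qquad Bw_\omega=w_{\sigma(\omega)}
  \end{equation*}
  defines a retraction $(A,B)$ of $W_N$ onto $W_n$.
\end{lem}

\begin{proof}
  Gaussian elimination gives bases $u_0,\dots,u_n$ of $U$ and $v_0,\dots,v_n$ of $V$, each with
  strictly increasing levels. Put $\sigma(\alpha,\beta)=(\sum\alpha_iu_i,\sum\beta_jv_j)$. Then
  $AB=\Id$ by orthonormality.

  The operator $B$ substitutes $w_{u_i}(x)$ for $\rho_i(x)$ and $w_{v_j}(y)$ for $\rho_j(y)$ in the
  Walsh expansion of $f$. The level of $\sum\alpha_iu_i$ is that of $u_{\ell(\alpha)}$, and likewise
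  in $V$. So $\Delta_{\ell(u_i),\ell(v_j)}Bf=B\Delta_{ij}f$ for $0\leq i,j\leq n$, and the other
  blocks of $Bf$ vanish. Thus there is a function $\Phi$ on $\{\pm1\}^{n+1}\times\{\pm1\}^{n+1}$
  with
  \begin{equation*}
    \sq f=\Phi\big((\rho_i(x))_i,(\rho_j(y))_j\big)
    \qquad\text{and}\qquad
    \sq Bf=\Phi\big((w_{u_i}(x))_i,(w_{v_j}(y))_j\big).
  \end{equation*}
  Each of these four sign vectors is uniformly distributed on $\{\pm1\}^{n+1}$, because every
  nonempty product of its entries has mean zero. Hence $\|Bf\|=\|f\|$.

  Let $\mathbb E_U$ be the conditional expectation with respect to $w_{u_0},\dots,w_{u_n}$, that
  is, the orthogonal projection onto $\spn\{w_\alpha:\alpha\in U\}$. Define $\mathbb E_V$ in the
  same way. On $W_N$ we have $BA=\mathbb E_U\otimes\mathbb E_V$. This operator commutes with every
  $\Delta_{ij}$, since both are diagonal in the Walsh basis. Jensen's inequality now gives
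  $\sq BAf\leq(\mathbb E_U\otimes\mathbb E_V)\sq f$. Applied in one variable at a time, it also
  shows that $\mathbb E_U\otimes\mathbb E_V$ is a contraction on $L^p(L^q)$. Hence
  $\|Af\|=\|BAf\|\leq\|f\|$.
\end{proof}

\begin{lem}\label{lem:few}
  If $\varphi\in W_N^*$ and $\delta>0$, then $|\varphi(w_\omega)|>\delta$ for at most
  $(\|\varphi\|/\delta)^\tau$ indices $\omega\in\Omega_N$.
\end{lem}

\begin{proof}
  Suppose there are $m\geq1$ such indices. Let $f=\sum\theta_\omega w_\omega$ be the sum over them,
  where $|\theta_\omega|=1$ and $\theta_\omega\varphi(w_\omega)>\delta$. Then $\sq f\leq m$
  pointwise and $\int(\sq f)^2=m$. By~\eqref{eq:holder},
  $\|f\|^\tau\leq\int(\sq f)^\tau\leq m^{\tau-1}$. Therefore
  $\delta m\leq\varphi(f)\leq\|\varphi\|m^{1-1/\tau}$.
\end{proof}

\section{Local results}\label{sec:local}

\subsection{A combinatorial lemma}

The next lemma is classical. Part~(i) is the $\mathbb F_2$-version of Hilbert's cube lemma, and
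part~(ii) is a form of the Folkman--Rado--Sanders finite unions theorem; see~\cite{grs}. We
give the standard pigeonhole proof.

\begin{lem}\label{lem:ramsey}
  Let $c\geq1$ and $d\geq0$ be integers. Let $G$ be a finite vector space over $\mathbb F_2$ whose
  dimension is large enough in terms of $c$ and $d$. Then:
  \begin{enumerate}[(i)]
  \item every $c$-colouring of $G$ is constant on a coset of a $d$-dimensional subspace;
  \item every $c$-colouring of $G^\times$ is constant on $U^\times$ for some $d$-dimensional
    subspace $U$;
  \item every $c$-colouring of $G^\times\times G^\times$ is constant on $U^\times\times V^\times$
    for some $d$-dimensional subspaces $U,V$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Denote the colouring by $\chi$.

  (i) The case $d=0$ is trivial. To pass from $d$ to $d+1$, write $G=G'\oplus G''$, where $G'$ has
  a fixed dimension that suffices for $d$, and $|G''|>c^{|G'|}$. There are distinct $a,b\in G''$
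  with $\chi(a+\cdot)=\chi(b+\cdot)$ on $G'$. This colouring of $G'$ is constant on a
  $d$-dimensional coset $C$. Then $(a+C)\cup(b+C)$ is a monochromatic coset of dimension $d+1$.

  (ii) Given a nonzero subspace $L\subset G$, write $L=\spn\{a\}\oplus L'$ with $a\neq0$, and
  apply~(i) to $\chi(a+\cdot)$ on $L'$. This gives a subspace $L''\subset L'$ and
  $e\in L\setminus L''$ such that $e+L''$ is monochromatic. Moreover, $\dim L''$ is as large as we
  wish if $\dim L$ is large enough. Doing this $cd$ times, we get subspaces
  $G=L_0\supset L_1\supset\dots\supset L_{cd}$ and vectors $e_i\in L_{i-1}\setminus L_i$ with each
  $e_i+L_i$ monochromatic. A sum of distinct vectors $e_j$ whose least index is $i$ lies in
  $e_i+L_i$. So it is nonzero and has the colour of $e_i$. Some $d$ of the $e_i$ share a colour;
  let $U$ be their span.

  (iii) Fix a subspace $G'\subset G$ whose dimension suffices for~(ii). Colour $\beta\in G^\times$
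  by the function $\chi(\cdot,\beta)$ on $(G')^\times$. This takes at most $c^{|G'|}$ colours.
  By~(ii) there is $V$ such that the function is the same for all $\beta\in V^\times$.
  Applying~(ii) to this function gives $U\subset G'$.
\end{proof}

\subsection{Local reduction to a scalar}

\begin{thm}\label{thm:local}
  Let $n\in\mathbb N$ and $\Gamma,\eps>0$. For all sufficiently large $N$, every operator $T$ on
  $X_N$ with $\|T\|\leq\Gamma$ has a compression to $X_n$ that is within $\eps$ of $\lambda\Id$ for
  some scalar $|\lambda|\leq\Gamma$.
\end{thm}

\begin{proof}
  By (R2), the case $X_N=W_N^*$ follows from the case $X_N=W_N$ by taking adjoints. So let $T$ act
  on $W_N$, and put
  \begin{equation*}
    t(\omega,\omega')=\langle w_\omega,Tw_{\omega'}\rangle,\qquad
    \delta=\eps/|\Omega_n|^2,\qquad K=\lfloor(\Gamma/\delta)^\tau\rfloor.
  \end{equation*}
  By~\eqref{eq:normalized}, the functional $f\mapsto\langle w_\omega,Tf\rangle$ has norm at most
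  $\Gamma$. So all entries of the matrix $t$ have modulus at most $\Gamma$ and, by
  Lemma~\ref{lem:few}, each row has at most $K$ entries of modulus greater than $\delta$.

  Join distinct $\omega,\omega'\in\Omega_N$ by an edge if $|t(\omega,\omega')|>\delta$ or
  $|t(\omega',\omega)|>\delta$. This graph has a proper colouring with $2K+1$ colours, by an
  argument of de Bruijn and Erd\H{o}s~\cite{debruijn-erdos}. Indeed, any $m\geq1$ vertices span at
  most $Km$ edges, so one of them has at most $2K$ neighbours among the others. Colour the others
  by induction, and give this vertex a colour that its neighbours do not have.

  Next, partition $\{z:|z|\leq\Gamma\}$ into finitely many sets of diameter at most $\delta$, and
  refine the colouring by recording which of them contains $t(\omega,\omega)$. The total number of
  colours is bounded independently of $N$ and $T$. Distinct indices of the same colour satisfy
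  \begin{equation}\label{eq:same-colour}
    |t(\omega,\omega')|\leq\delta
    \qquad\text{and}\qquad
    |t(\omega,\omega)-t(\omega',\omega')|\leq\delta.
  \end{equation}

  For large $N$, Lemma~\ref{lem:ramsey}(iii) gives $(n+1)$-dimensional subspaces $U,V\subset G_N$
  with $U^\times\times V^\times$ monochromatic. Take $\sigma$, $A$ and $B$ from
  Lemma~\ref{lem:copy}. The Walsh matrix of $ATB$ is $t(\sigma(\omega),\sigma(\omega'))$. Let
  $\lambda$ be any of its diagonal entries. By~\eqref{eq:same-colour}, all $|\Omega_n|^2$ entries
  of $ATB-\lambda\Id$ have modulus at most $\delta$. Each matrix unit
  $f\mapsto\langle w_{\omega'},f\rangle w_\omega$ has norm at most $1$ by~\eqref{eq:normalized}.
  Hence $\|ATB-\lambda\Id\|\leq\eps$.
\end{proof}

\begin{rem}
  The bound on $N$ obtained in this way is enormous and depends on $\tau$. The local theorems
  of~\cite{lechner:mixed,lechner:dimension} are uniform in $p$ and $q$, and they also factor the
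  identity through any operator with large Haar diagonal. We do not recover these features. They
  play no role in the statements of Theorems~\ref{thm:factorization} and~\ref{thm:primary}.
\end{rem}

\section{Sums of finite dimensional spaces}\label{sec:sums}

\noindent
In Sections~\ref{subsec:glueing} and~\ref{subsec:diagonalization} we use only that the spaces $X_n$
are finite dimensional and that $X_k$ retracts onto $X_n$ for $k\geq n$.

\subsection{Glueing}\label{subsec:glueing}

Let $k_1,k_2,\dots$ be distinct indices, and let $(A_n,B_n)$ be a retraction of $X_{k_n}$ onto
$X_n$. Put $Ax=(A_nx_{k_n})_n$, and let $Bx$ have the entry $B_nx_n$ in position $k_n$ and zeros
elsewhere. Then $(A,B)$ is a retraction of $X$ onto $X$, and
\begin{equation}\label{eq:glue}
  A\diag(D_k)B=\diag(A_nD_{k_n}B_n)
\end{equation}
for every diagonal operator. We say that $(A,B)$ is obtained by \emph{glueing}.

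\subsection{Diagonalization}\label{subsec:diagonalization}

Differences of two basis vectors are a known device for removing off-diagonal terms, see for
instance~\cite{lechner:subsymmetric}. Here we apply it to whole summands. The last part of the
proof is Whitley's argument~\cite{whitley}.

\begin{lem}\label{lem:diagonal}
  For every operator $T$ on $X$ and every $\eps>0$, some compression of $T$ to $X$ is within $\eps$
  of a diagonal operator.
\end{lem}

\begin{proof}
  For $k\geq n$, compose the $k$th coordinate projection and injection with the retraction in (R3).
  This gives a retraction $(P_{n,k},J_{n,k})$ of $X$ onto $X_n$ that involves only the $k$th
  coordinate. We inductively choose indices $k_1<l_1<k_2<l_2<\cdots$ so that the operators
  \begin{equation*}
    A_n=2^{1/r-1}(P_{n,k_n}-P_{n,l_n}),\qquad B_n=2^{-1/r}(J_{n,k_n}-J_{n,l_n})
  \end{equation*}
  (with $1/\infty=0$) satisfy
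  \begin{equation}\label{eq:off-diagonal}
    \sum_{m<n}\big(\|A_nTB_m\|+\|A_mTB_n\|\big)\leq2^{-n}\eps.
  \end{equation}
  This is possible because, once $A_m$ and $B_m$ are fixed for $m<n$, the tuples
  \begin{equation*}
    \big(P_{n,k}TB_m,\ A_mTJ_{n,k}\big)_{m<n},\qquad k\geq n,
  \end{equation*}
  form a bounded sequence in a finite dimensional space. Two of them, with indices $k_n<l_n$ as
  large as we like, are therefore as close as we like.

  We have $A_nB_n=\Id$ and $\|B_n\|\leq1$. By H\"older's inequality, $\|A_nx\|$ is at most the
  $\ell^r$-norm of $(\|x_{k_n}\|,\|x_{l_n}\|)$. The pairs $\{k_n,l_n\}$ are disjoint. So
  $Ax=(A_nx)_n$ and the coordinatewise sum $Bx=\sum_nB_nx_n$ define a retraction of $X$ onto $X$.

  The matrix of $ATB$ has the entries $A_nTB_m$. Let $D=\diag(A_nTB_n)$, and let $E$ be the sum of
  the off-diagonal entries, viewed as operators on $X$. By~\eqref{eq:off-diagonal}, this sum
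  converges in norm and $\|E\|\leq\eps$. The remainder
  \begin{equation*}
    Z=ATB-D-E
  \end{equation*}
  vanishes on finitely supported vectors. If $r<\infty$, these are dense, so $Z=0$ and we are done.

  Let $r=\infty$. Take an uncountable family $\mathscr M$ of infinite subsets of $\mathbb N$ with
  finite pairwise intersections, such as the branches of a binary tree with vertex set $\mathbb N$.
  Fixing a basis in each $X_n$, we describe $Zx$ by countably many scalar coordinates. Let
  $\varphi\in X^*$ be one of them, and let $\delta>0$. Suppose that $j$ distinct members of
  $\mathscr M$ each support a vector of norm at most $1$ on which $|\varphi|>\delta$. Deleting
  finitely many coordinates makes these vectors disjointly supported and does not change their
  values under $\varphi$. Adding them with suitable unimodular coefficients gives
  $j\delta\leq\|\varphi\|$. Hence only countably many members of $\mathscr M$ support a vector $x$
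  with $Zx\neq0$.

  Choose any other member $\{m_1<m_2<\cdots\}$ of $\mathscr M$. Glue retractions of $X_{m_n}$ onto
  $X_n$ to obtain $(A',B')$. Then $ZB'=0$, so $A'ATBB'$ is within $\eps$ of $A'DB'$, which is
  diagonal by~\eqref{eq:glue}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:scalar} and~\ref{thm:factorization}}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
  By Lemma~\ref{lem:diagonal}, a compression of $T$ is within $\eps/3$ of some $D=\diag(D_k)$.
  Theorem~\ref{thm:local} gives indices $N_1<N_2<\cdots$ and a bounded sequence of scalars
  $\lambda_m$ such that $D_{N_m}$ has a compression to $X_m$ within $\eps/3$ of $\lambda_m\Id$.
  Choose $\lambda$ and $m_1<m_2<\cdots$ with $|\lambda_{m_n}-\lambda|\leq\eps/3$, and put
  $k_n=N_{m_n}$. Compressing further from $X_{m_n}$ to $X_n$, we see that $D_{k_n}$ has a
  compression to $X_n$ within $2\eps/3$ of $\lambda\Id$. By~\eqref{eq:glue}, $D$ has a compression
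  to $X$ within $2\eps/3$ of $\lambda\Id$. Now apply (R1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factorization}]
  Choose $0<\eps<1/2$ with $(1/2-\eps)^{-1}\leq2+\eta$, and take $A$, $B$ and $\lambda$ from
  Theorem~\ref{thm:scalar}. If $|\lambda|\geq1/2$, put $H=T$ and $\mu=\lambda$. Otherwise put
  $H=\Id-T$ and $\mu=1-\lambda$. In both cases $|\mu|\geq1/2$ and, since $AB=\Id$, we have
  $\|AHB-\mu\Id\|\leq\eps$. By the Neumann series, $AHB$ is invertible and its inverse has norm at
  most $(1/2-\eps)^{-1}$. Take $R=(AHB)^{-1}A$ and $S=B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:primary}}\label{subsec:primary}

\begin{proof}
  The space $Y=(\sum X)_r$ satisfies $Y\simeq(\sum Y)_r$ and contains $X$ as a complemented
  subspace. It is also the $\ell^r$-sum of countably many copies of each $X_n$. Assign to each copy
  of $X_n$ an index $k\geq n$, using no index twice. By (R3), the formulas of
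  Section~\ref{subsec:glueing} give a retraction of $X$ onto $Y$. The decomposition method yields
  $X\simeq Y$, and so $X\simeq(\sum X)_r$.

  Let $Q$ be a projection on $X$. By Theorem~\ref{thm:factorization}, $RHS=\Id$ for one of the
  projections $H\in\{Q,\Id-Q\}$. Then $HS$ is an isomorphic embedding of $X$ into $H(X)$, and $HSR$
  is a projection onto its range. Thus $H(X)$ contains a complemented copy of $X$, and it is itself
  complemented in $X$. The decomposition method gives $H(X)\simeq X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acuaviva}
A.~Acuaviva.
\newblock Preservation of primariness under $\ell_1$-, $c_0$-, and $\ell_\infty$-sums of Banach
spaces.
\newblock arXiv:2606.26417, 2026.

\bibitem{bourgain}
J.~Bourgain.
\newblock On the primarity of $H^\infty$-spaces.
\newblock {\em Israel J. Math.}, 45(4):329--336, 1983.

\bibitem{debruijn-erdos}
N.~G. de~Bruijn and P.~Erd\H{o}s.
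\newblock A colour problem for infinite graphs and a problem in the theory of relations.
\newblock {\em Indag. Math.}, 13:371--373, 1951.

\bibitem{capon}
M.~Capon.
\newblock Primarit\'e de $L^p(L^r)$, $1<p,r<\infty$.
\newblock {\em Israel J. Math.}, 42(1-2):87--98, 1982.

\bibitem{grs}
R.~L. Graham, B.~L. Rothschild, and J.~H. Spencer.
\newblock {\em Ramsey Theory}.
\newblock Wiley, New York, second edition, 1990.

\bibitem{llm}
N.~J. Laustsen, R.~Lechner, and P.~F.~X. M\"uller.
\newblock Factorization of the identity through operators with large diagonal.
\newblock {\em J. Funct. Anal.}, 275(11):3169--3207, 2018.

\bibitem{lechner:mixed}
R.~Lechner.
\newblock Factorization in mixed norm Hardy and BMO spaces.
\newblock {\em Studia Math.}, 242(3):231--265, 2018. arXiv:1610.01506.

\bibitem{lechner:dimension}
R.~Lechner.
\newblock Dimension dependence of factorization problems: bi-parameter Hardy spaces.
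\newblock arXiv:1802.05994, 2018.

\bibitem{lechner:subsymmetric}
R.~Lechner.
\newblock Subsymmetric weak$^*$ Schauder bases and factorization of the identity.
\newblock arXiv:1804.01372, 2018.

\bibitem{lechner-mueller}
R.~Lechner and P.~F.~X. M\"uller.
\newblock Localization and projections on bi-parameter BMO.
\newblock {\em Q. J. Math.}, 66(4):1069--1101, 2015.

\bibitem{lechner-speckhofer}
R.~Lechner and T.~Speckhofer.
\newblock Factorization in Haar system Hardy spaces.
\newblock arXiv:2310.10572, 2023.

\bibitem{mueller:1994}
P.~F.~X. M\"uller.
\newblock Orthogonal projections on martingale $H^1$ spaces of two parameters.
\newblock {\em Illinois J. Math.}, 38(4):554--573, 1994.

\bibitem{mueller:2012}
P.~F.~X. M\"uller.
\newblock Two remarks on primary spaces.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 153, 2012. arXiv:0911.0074.

\bibitem{pelczynski}
A.~Pe{\l}czy\'nski.
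\newblock Projections in certain Banach spaces.
\newblock {\em Studia Math.}, 19:209--228, 1960.

\bibitem{speckhofer}
T.~Speckhofer.
\newblock Dimension dependence of factorization problems: Haar system Hardy spaces.
\newblock arXiv:2407.05187, 2024.

\bibitem{wark}
H.~M. Wark.
\newblock The $l^\infty$ direct sum of $L^p$ $(1<p<\infty)$ is primary.
\newblock {\em J. Lond. Math. Soc. (2)}, 75(1):176--186, 2007.

\bibitem{whitley}
R.~Whitley.
\newblock Projecting $m$ onto $c_0$.
\newblock {\em Amer. Math. Monthly}, 73:285--286, 1966.

\end{thebibliography}

\end{document}
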